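\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathcal F}
\newcommand{\CC}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\Z}{\mathcal Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\sd}{\mathbin{\triangle}}

\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=3pt}

\begin{document}

\title{A short proof of Gronau's conjecture\\
on weakly intersecting--union families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that two members of a family of subsets of an $n$-element set can be disjoint, or can cover the ground set, only if they are complementary. Huang, Kupavskii and Tian recently proved Gronau's conjecture that such a family has at most $\binom n{n/2}$ members for $n=2,4,6,8$, and at most $2^{n-2}$ members for every other $n\ge2$. We give a short elementary proof that treats all even $n$ at once. It combines a telescoping sum along paths in the hypercube with shifting and an exchange of segments between two lattice paths.
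\end{abstract}

\section{Introduction}\label{sec:intro}
Throughout, $n\ge2$ and $[t]=\{1,\ldots,t\}$, with $[0]=\varnothing$. The complement of a set $A\subseteq[n]$ is denoted by $\overline A$. A family of subsets of $[n]$ is called \emph{intersecting--union} (\emph{IU}) when no two of its members are disjoint and no two have union $[n]$. By a theorem of Daykin and Lov\'asz~\cite{DL} and Seymour~\cite{Seymour}, such a family has at most $2^{n-2}$ members. This also follows quickly from the Harris--Kleitman inequality~\cite{Harris,Kleitman}.

Gronau~\cite{Gronau} asked what happens when complementary pairs are exempt from both conditions. Call $\F\subseteq2^{[n]}$ \emph{weakly IU} if
\[
F\cap G=\varnothing\ \text{ or }\ F\cup G=[n]
\quad\Longrightarrow\quad G=\overline F\qquad(F,G\in\F).
\]
There are two natural examples: the $2^{n-2}$ sets that contain $1$ and miss $n$, and, for even $n$, all sets of size $n/2$. Gronau's conjecture, recorded also in \cite[Conjecture~11.5]{FranklCircle}, says that the larger of the two is optimal. It was recently proved by Huang, Kupavskii and Tian.

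\begin{theorem}[Huang--Kupavskii--Tian~\cite{HKT}]\label{thm:main}
For $n\ge2$, every weakly IU family $\F\subseteq2^{[n]}$ satisfies
\[
|\F|\le\begin{cases}\binom n{n/2},&n=2,4,6,8,\\[2pt]
2^{n-2},&\text{otherwise}.\end{cases}
\]
\end{theorem}

The proof in~\cite{HKT}, which is the only earlier one we know, splits a shifted family according to the elements $1$ and $n$. It uses the Marica--Sch\"onheim inequality~\cite{MS} for odd $n$. For even $n$ it uses a rank version of that inequality and Gottlieb's theorem on inclusion matrices~\cite{Gottlieb}. The resulting estimate suffices for $n\ge14$, and further arguments handle $n=4,6,8,10,12$.

We give a proof with no linear algebra and no separate treatment of small $n$. It relies on no outside theorem. From~\cite{HKT} we take the reduction to shifted families and the plan of isolating a troublesome part of the central level, although our choice of that part is different. The classical techniques involved are credited where they appear.

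\subsection{Proof sketch}\label{sec:sketch}
The aim is to give the members of $\F$ weights whose sum is at most $2^n$. A member whose complement is not in $\F$ gets weight $4$. If both $C$ and $\overline C$ are in $\F$, we travel from $C$ to $\overline C$ by flipping the elements $1,\ldots,n$ in order, and the weight of $C$ records what we meet on the way. A telescoping sum along these paths bounds the total weight.

We then shift $\F$ and view sets as walks with steps $\pm1$. Every member of $\F$ turns out to have weight at least $4$, except possibly those in a subfamily $\Z$ of the central level. This settles the case of odd $n$.

The weight of a member of $\Z$ is at least the number of zeros of its walk. On the whole central level, this number has average $2^n/\binom n{n/2}$. Since $\Z$ is closed under moving a walk towards the axis, the average on $\Z$ is no smaller. This gives
\begin{equation}\label{eq:final}
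\frac{|\F\setminus\Z|}{2^{n-2}}+\frac{|\Z|}{\binom n{n/2}}\le1,
\end{equation}
which contains both bounds of the theorem.

The weights are introduced in Section~\ref{sec:count} and estimated for shifted families in Section~\ref{sec:shift}. In Section~\ref{sec:even} we count zeros and deduce \eqref{eq:final}.

\section{Counting along paths}\label{sec:count}
Put $\F^c=\{\overline F:F\in\F\}$. The conditions $F\cap G=\varnothing$ and $F\cup G=[n]$ mean $F\subseteq\overline G$ and $F\supseteq\overline G$, respectively. So the weakly IU property reads
\begin{equation}\label{eq:incomparable}
X\subseteq Y\ \text{ or }\ X\supseteq Y
\quad\Longrightarrow\quad X=Y\qquad(X\in\F,\ Y\in\F^c).
\end{equation}
Set
\[
\CC=\F\cap\F^c,\qquad \E=(\F\cup\F^c)\setminus\CC.
\]
The family $\CC$ is closed under complementation, and it is an antichain by \eqref{eq:incomparable}. Also, $|\E|=2|\F\setminus\CC|$.

We regard $2^{[n]}$ as the hypercube, with edges $\{A,A\sd\{i\}\}$, where $\sd$ is the symmetric difference. For $A\subseteq[n]$, let $P(A)$ be the path
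\[
A=A\sd[0],\quad A\sd[1],\quad\ldots,\quad A\sd[n]=\overline A.
\]
For an edge $e=\{A,A\sd\{i\}\}$, put $e^*=\{A\sd[i-1],A\sd[i]\}$. In other words, $e^*$ is obtained by flipping $1,\ldots,i-1$ in both ends of $e$. The map $e\mapsto e^*$ is an involution on the set of edges, and it takes the $n$ edges at $A$ to the $n$ edges of $P(A)$.

For $f\colon2^{[n]}\to\mathbb R$ and an edge $e=\{X,Y\}$ with $X\subset Y$, write $\Delta f(e)=f(Y)-f(X)$. The next identity is an antipodal analogue of the covariance formulas obtained by resampling one coordinate at a time; see, for instance, Chatterjee~\cite{Chatterjee}.

\begin{lemma}\label{lem:identity}
For all $f,g\colon2^{[n]}\to\mathbb R$,
\[
\sum_{A\subseteq[n]}f(A)\bigl(g(A)-g(\overline A)\bigr)
=\sum_e\Delta f(e)\,\Delta g(e^*).
\]
\end{lemma}
\begin{proof}
Telescoping along $P(A)$ gives $g(A)-g(\overline A)=\sum_{e\ni A}\pm\Delta g(e^*)$, where the sign is positive exactly when $A$ is the larger end of $e$. Multiply by $f(A)$ and sum over $A$. The two ends of an edge $e$ together contribute $\Delta f(e)\,\Delta g(e^*)$.
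\end{proof}

Define the \emph{weight} of $C\in\CC$ by
\[
w(C)=|P(C)\cap\CC|+
\begin{cases}2,&P(C)\text{ has a vertex in }\E,\\0,&\text{otherwise},\end{cases}
\]
where $|P(C)\cap\CC|$ counts the vertices of $P(C)$ in $\CC$, including the two ends.

\begin{lemma}\label{lem:count}
Every weakly IU family $\F$ satisfies
\[
4|\F\setminus\CC|+\sum_{C\in\CC}w(C)\le2^n.
\]
\end{lemma}
\begin{proof}
Let $\uparrow$ and $\downarrow$ denote closure under taking supersets and subsets, respectively, and put
\[
f=\one_{\F^\uparrow}-\one_{(\F^c)^\downarrow},\qquad
g=\one_{(\F^c)^\uparrow}-\one_{\F^\downarrow},\qquad
S=\sum_{X\subseteq[n]}f(X)g(X).
\]
Both functions are increasing, take values in $\{-1,0,1\}$, and change sign under complementation. Moreover,
\begin{equation}\label{eq:values}
(f(X),g(X))=\begin{cases}
(0,0),&X\in\CC,\\
(1,-1),&X\in\F\setminus\CC,\\
(1,1),&X\supsetneq C\text{ for some }C\in\CC.
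\end{cases}
\end{equation}
Indeed, in the first case $X$ lies in all four closures. By \eqref{eq:incomparable}, it lies only in the two closures of $\F$ in the second case, and only in the two upward closures in the third. Taking complements gives the values $(-1,1)$ on $\F^c\setminus\CC$ and $(-1,-1)$ on proper subsets of members of $\CC$. Thus $fg=0$ on $\CC$, $fg=-1$ on $\E$, and $fg\le1$ elsewhere, so
\begin{equation}\label{eq:upper}
S\le2^n-|\CC|-2|\E|=2^n-|\CC|-4|\F\setminus\CC|.
\end{equation}

To bound $S$ from below, let $c(e)\in\{0,1\}$ be the number of ends of the edge $e$ in the antichain $\CC$. If $c(e)=1$, the values above give $\Delta f(e)=\Delta g(e)=1$. Hence $p=\Delta f-c$ and $q=\Delta g-c$ are nonnegative on all edges. Apply Lemma~\ref{lem:identity}, discard the terms $p(e)q(e^*)$, and use the involution to replace $\sum_ep(e)c(e^*)$ by $\sum_ec(e)p(e^*)$. This yields
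\begin{equation}\label{eq:lower}
\begin{aligned}
2S&=\sum_e(c+p)(e)\,(c+q)(e^*)\\
&\ge\sum_ec(e)\,(c+p+q)(e^*)
=\sum_{C\in\CC}\ \sum_{e\text{ on }P(C)}(c+p+q)(e).
\end{aligned}
\end{equation}

Fix $C\in\CC$. Both ends of $P(C)$ are in $\CC$, so the sum of $c$ along $P(C)$ is $2|P(C)\cap\CC|-2$. If $P(C)$ has a vertex in $\E$, then $f-g$ equals $\pm2$ at that vertex and $0$ at both ends. As $p+q\ge|p-q|=|\Delta(f-g)|$, the sum of $p+q$ along $P(C)$ is then at least $4$. Whether or not there is such a vertex, the inner sum in \eqref{eq:lower} is therefore at least $2w(C)-2$. Hence $S\ge\sum_{C\in\CC}w(C)-|\CC|$, and \eqref{eq:upper} finishes the proof.
\end{proof}

\section{Shifting and the odd case}\label{sec:shift}
Call $\F$ \emph{shifted} if $(F\setminus\{j\})\cup\{i\}\in\F$ whenever $F\in\F$, $j\in F$, $i\notin F$ and $i<j$. The following reduction is \cite[Lemma~2.1]{HKT}. We include a proof, which uses the shifts of Erd\H os, Ko and Rado~\cite{EKR}.

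\begin{lemma}\label{lem:shift}
For every weakly IU family there is a shifted weakly IU family with the same number of members.
\end{lemma}
\begin{proof}
Fix $i<j$, and let $\tau$ be the transposition of $i$ and $j$. Form $\F'$ from $\F$ by replacing $F$ with $\tau F$ whenever $F\cap\{i,j\}=\{j\}$ and $\tau F\notin\F$. Then $|\F'|=|\F|$. For $X\in\F'$, at least one of $X,\tau X$ is in $\F$, and both are unless $X\cap\{i,j\}=\{i\}$.

If $X,Y\in\F'$ are disjoint or cover $[n]$, they cannot both meet $\{i,j\}$ in exactly $\{i\}$. So $X,Y\in\F$ or $\tau X,\tau Y\in\F$, and either way $Y=\overline X$. Thus $\F'$ is weakly IU. If $\F$ is not shifted, a suitable choice of $i,j$ lowers the sum of all elements of all members, so repeating the operation ends at a shifted family.
\end{proof}

From now on, $\F$ is shifted and weakly IU. As in Frankl's random walk method (see~\cite{FranklShift}), we encode $A\subseteq[n]$ by its \emph{walk}
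\[
h_A(t)=|A\cap[t]|-|\overline A\cap[t]|\qquad(t=0,1,\ldots,n).
\]
Every sequence that starts at $0$ and makes $n$ steps $\pm1$ is the walk of exactly one set, and $h_{\overline A}=-h_A$. Inequalities between walks are pointwise. Shiftedness gives
\begin{equation}\label{eq:dominance}
A\in\F,\quad|B|=|A|,\quad h_B\ge h_A\quad\Longrightarrow\quad B\in\F.
\end{equation}
Indeed, if $a_1<a_2<\cdots$ and $b_1<b_2<\cdots$ are the elements of $A$ and $B$, then $b_r\le a_r$ for all $r$, and we may replace $a_r$ by $b_r$ for $r=1,2,\ldots$ in turn. By complementation, \eqref{eq:dominance} also holds for $\F^c$, with $h_B\le h_A$ in place of $h_B\ge h_A$.

Let $z(A)$ be the number of zeros of $h_A$ in $\{0,1,\ldots,n\}$. Zeros link the walk of $A$ to the path $P(A)$: if $h_A(t)=0$, then
\begin{equation}\label{eq:reflect}
h_{A\sd[t]}=-h_A\ \text{ on }[0,t],\qquad h_{A\sd[t]}=h_A\ \text{ on }[t,n].
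\end{equation}
Finally, let $A^+$ be the set whose walk is $|h_A|$, and put
\[
\Z=\{A\subseteq[n]:A^+\in\CC\}.
\]

\begin{lemma}\label{lem:weights}
The family $\Z$ has the following properties.
\begin{enumerate}
\item Every $A\in\Z$ belongs to $\CC$ and has size $n/2$. If $A\in\Z$ and $|h_B|\le|h_A|$, then $B\in\Z$.
\item $w(A)\ge z(A)$ for every $A\in\Z$.
\item $w(C)\ge4$ for every $C\in\CC\setminus\Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i). Let $A\in\Z$ and $D=A^+$, so that $D,\overline D\in\CC$ and $h_D\ge0$. In particular, $|D|\ge|\overline D|$. Let $D'$ consist of the $|\overline D|$ smallest elements of $D$. For every $t$,
\[
|D'\cap[t]|=\min\bigl(|D\cap[t]|,|\overline D|\bigr)\ge|\overline D\cap[t]|,
\]
so $D'\in\F$ by \eqref{eq:dominance}. Since $D'\subseteq D\in\F^c$, \eqref{eq:incomparable} forces $D'=D$. Hence $|D|=n/2$ and $h_D(n)=0$.

Now let $|h_B|\le|h_A|=h_D$. Then $B$ and $\overline B$ have size $n/2$, and both their walks are at least $-h_D=h_{\overline D}$. Thus $B\in\CC$ by \eqref{eq:dominance}. The same reasoning applies to $B^+$, so $B\in\Z$. The choice $B=A$ gives the first assertion.

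(ii). For each zero $t$ of $h_A$, \eqref{eq:reflect} gives $(A\sd[t])^+=A^+$, and hence $A\sd[t]\in\Z\subseteq\CC$. These are $z(A)$ distinct vertices of $P(A)$.

(iii). Suppose that $C\in\CC$ and $w(C)\le3$; we show that $C\in\Z$. The two ends of $P(C)$ already contribute $2$ to the weight. So $P(C)$ avoids $\E$ and has at most one inner vertex in $\CC$.

We claim that $C\sd[t]\in\CC$ for every zero $t$ of $h_C$. This holds for $t=0$. Let $s<t$ be consecutive zeros, and assume $C\sd[s]\in\CC$. By \eqref{eq:reflect}, the walks of $C\sd[s]$ and $C\sd[t]$ differ only strictly between $s$ and $t$, where one is positive throughout and the other negative. Thus the two sets have equal size and comparable walks. Applying \eqref{eq:dominance} or its version for $\F^c$, we get $C\sd[t]\in\F\cup\F^c$. Since $P(C)$ avoids $\E$, the claim follows.

Consequently, $h_C$ has at most one zero in $\{1,\ldots,n-1\}$. Let $t$ be this zero, or $t=0$ if there is none. Then $h_C$ does not change sign on $[0,t]$ or on $[t,n]$, so $|h_C|$ is one of $\pm h_C$, $\pm h_{C\sd[t]}$. All of these are walks of members of $\CC$, and therefore $C^+\in\CC$.
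\end{proof}

Lemmas~\ref{lem:count} and~\ref{lem:weights} together give
\begin{equation}\label{eq:zeros}
4|\F\setminus\Z|+\sum_{A\in\Z}z(A)\le2^n.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main} for odd $n$]
By Lemma~\ref{lem:shift}, we may take $\F$ shifted. No set has size $n/2$, so $\Z=\varnothing$ and \eqref{eq:zeros} becomes $4|\F|\le2^n$.
\end{proof}

\section{The central level and the even case}\label{sec:even}
Let $n=2k$ and $\M=\binom{[n]}k$. It remains to count the zeros in \eqref{eq:zeros}. Inequality \eqref{eq:switch} below is an instance of the FKG inequality~\cite{FKG}. We prove it directly by the familiar device of switching two paths where they meet, as in~\cite{GV}.

\begin{lemma}\label{lem:average}
Suppose that $\Z\subseteq\M$, and that $B\in\Z$ whenever $|h_B|\le|h_A|$ for some $A\in\Z$. Then
\[
\sum_{A\in\Z}z(A)\ge\frac{2^n}{\binom nk}\,|\Z|.
\]
\end{lemma}
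\begin{proof}
For $0\le t\le n$, let $\M_t=\{A\in\M:h_A(t)=0\}$. Then
\[
\sum_t|\Z\cap\M_t|=\sum_{A\in\Z}z(A),\qquad
\sum_t|\M_t|=\sum_{j=0}^k\binom{2j}j\binom{2k-2j}{k-j}=2^n,
\]
where the last equality comes from squaring $\sum_j\binom{2j}jx^j=(1-4x)^{-1/2}$. So it is enough to show, for each $t$, that
\begin{equation}\label{eq:switch}
|\Z|\,|\M_t|\le|\Z\cap\M_t|\,|\M|.
\end{equation}

A \emph{Dyck path} is a nonnegative walk that ends at $0$. A Dyck path with $r$ zeros equals $|h_A|$ for exactly $2^{r-1}$ sets $A$, because a sign can be chosen between any two consecutive zeros. Give a pair $(d,d')$ of Dyck paths with $m$ zeros in total the multiplicity $2^{m-2}$, and put $L=\{|h_A|:A\in\Z\}$. Membership of $A$ in $\Z$, $\M_t$ and $\M$ depends only on $|h_A|$. Hence, with multiplicities, the left side of \eqref{eq:switch} counts the pairs with $d\in L$ and $d'(t)=0$, and the right side counts those with $d\in L$ and $d(t)=0$.

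Given any pair $(d,d')$, take the largest $a\le t$ and the smallest $b\ge t$ at which the two paths agree, and exchange their parts on $[a,b]$. This preserves the points of agreement and the total number of zeros, so it is an involution that preserves multiplicity.

Suppose that $d\in L$ and $d'(t)=0$. The difference $d-d'$ is even and changes by at most $2$ at each step, so it cannot change sign without vanishing. It is nonnegative at $t$, and hence on all of $[a,b]$. After the exchange, the first path therefore vanishes at $t$ and is at most $d$, so it still belongs to $L$. This proves \eqref{eq:switch}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for even $n$]
Again take $\F$ shifted. By Lemma~\ref{lem:weights}(i), Lemma~\ref{lem:average} applies to $\Z$. Substituting its bound into \eqref{eq:zeros} and dividing by $2^n$ gives \eqref{eq:final}. Hence
\[
|\F|=|\F\setminus\Z|+|\Z|\le\max\left\{2^{n-2},\binom n{n/2}\right\}.
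\]
The ratio $\binom n{n/2}/2^{n-2}$ is multiplied by $(n+1)/(n+2)<1$ when $n$ grows by $2$. It equals $70/64$ for $n=8$ and $252/256$ for $n=10$. So the maximum is $\binom n{n/2}$ for $n\le8$ and $2^{n-2}$ for $n\ge10$.
\end{proof}

\section*{Declaration of AI use}
The argument and the text of this note were produced by an AI system.

\end{document}
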